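# Proper actions with non-normal orbit spaces: the Hájek–Abels conjecture and Palais' invariant metric problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every noncompact locally compact group acts properly, in the sense of Palais, on a Hilbert space so that the orbit space is not normal. This disproves the Hájek–Abels conjecture and answers Palais' invariant metric problem in the negative, for every noncompact group. For $\mathbb R$ and $\mathbb Z$ we also give linear counterexamples on a punctured Hilbert space. The main construction adjoins ideal orbits to a parallel system, and resembles the Lyapunov function compactifications of Akin and Auslander.

## 1. Introduction

Throughout, $G$ is a locally compact Hausdorff group. A *$G$-space* is a Tychonoff space $X$ with a continuous action of $G$. For $U,V\subset X$ put
$$\langle U,V\rangle=\{g\in G: gU\cap V\neq\emptyset\}.$$
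A set $U$ is *small* if every point of $X$ has a neighborhood $V$ with $\langle U,V\rangle$ relatively compact. Following Palais [Pa], $X$ is *proper* if every point has a small neighborhood. The orbit space $X/G$ is then Tychonoff [Pa, §1.2].

**Conjecture 1** (Hájek [Ha], Abels [Ab]). The orbit space of a paracompact proper $G$-space is paracompact.

**Conjecture 2** (going back to Palais [Pa]). Every metrizable proper $G$-space has a compatible $G$-invariant metric.

These formulations are from Antonyan [An1], who calls the first a major open problem of the theory; see also his problems in [Pe]. To my knowledge both have remained open, even for $G=\mathbb R$ and $G=\mathbb Z$. Much of the theory is therefore developed with one of the two conclusions as a hypothesis, from Abels' global slice theorem [Ab] to recent work on equivariant extensors [An3].

### Previously known results

Both conjectures are classical for compact $G$. The following further cases are known.

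- Palais [Pa, Theorem 4.3.4] proved Conjecture 2 for Lie groups acting on separable spaces.
- Antonyan and de Neymet [AN] extended this to separable $G$ and locally separable $X$. They also proved that the two conjectures are equivalent for metrizable $X$.
- Abels, Manoussos and Noskov [AMN] obtained proper invariant metrics when $X$ is metrizable, locally compact and $\sigma$-compact.
- Antonyan [An1] proved Conjecture 1 when $X$ is a topological group and $G$ is a subgroup acting by translations.
- Ben Yaacov and Melleray [BM], and Ancel [Anc], gave general criteria for the existence of invariant metrics or gauges. They assume, respectively, that $X$ is second countable and that $X/G$ is paracompact.

For flows the question is one of parallelizability. A flow is *dispersive* if any two points have neighborhoods $U,V$ with $\langle U,V\rangle$ bounded; thus proper flows are dispersive. It is *parallelizable* if it is conjugate to the translation flow on some $\mathbb R\times S$. Dispersive flows are parallelizable on locally compact separable metric spaces [AD], and on locally compact paracompact spaces; see [Ha] and [AA, §§6, 8].

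### New results

**Theorem A.** Every noncompact locally compact group $G$ acts properly, by homeomorphisms, on a Hilbert space so that the orbit space is not normal and there is no compatible invariant metric. If $G$ is $\sigma$-compact, the Hilbert space can be taken to be $\ell^2(\omega_1)$. If $G$ is metrizable, the action can be taken to be free.

Consequently, each of Conjectures 1 and 2 holds for $G$ if and only if $G$ is compact.

No additional set-theoretic axiom is used. The weight $\aleph_1$ is optimal: if $X$ is separable and metrizable, then $X/G$ is regular and second countable, hence metrizable.

**Theorem B.** There is a bounded linear operator $A$ on $H=\ell^2(\omega_1)$ such that the flow $e^{tA}$ on $H\setminus\{0\}$ is proper, has a non-normal orbit space, and preserves no compatible metric. The same holds for the $\mathbb Z$-action generated by $e^A$.

This flow is conjugate to a real-analytic flow on all of $H$. Thus $H$ carries a real-analytic dispersive flow that is not parallelizable.

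Within a natural class of spaces we determine exactly which orbit spaces occur.

**Theorem C.** Let $G$ be $\sigma$-compact and noncompact. Let $Y$ be a regular Hausdorff space whose non-isolated points form a discrete subspace. Then $Y$ is the orbit space of a metrizable proper $G$-space if and only if $Y$ has a point-countable base.

Finally, assuming that the orbit space is normal does not rescue Conjecture 1. Recall that a *Q-set* is a subset of $2^{\mathbb N}$ all of whose subsets are relative $F_\sigma$ sets. Uncountable Q-sets exist under $\mathrm{MA}+\neg\mathrm{CH}$; see [Ta].

**Theorem D.** For every noncompact $G$ there is a paracompact proper $G$-space whose orbit space is normal but not paracompact. If an uncountable Q-set exists, the $G$-space can be taken completely metrizable.

### The method

Akin and Auslander [AA] add points at infinity to a dynamical system by embedding it in a product by means of Lyapunov functions. These functions extend to the new points and prevent new recurrence.

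Our construction is similar, and starts from a disjoint union of copies of one orbit. It uses equivariant *clocks*, one for each ideal orbit that we adjoin. The clocks make the extended action proper, however they are synchronized. We use this freedom so that an old orbit lying close to two ideal orbits passes them at very different times. Neighborhoods that must overlap in the orbit space are then pulled apart in the total space.

## 2. Preliminaries

Let $\mathbb N=\{0,1,2,\dots\}$. Call two disjoint closed invariant sets $P,Q$ in a $G$-space *inseparable* if they have no disjoint invariant open neighborhoods. Such a pair exists exactly when $X/G$ is not normal.

**Lemma 2.1.** If $X$ contains an inseparable pair, then $X$ has no compatible invariant metric. If moreover $G=\mathbb R$ and $X$ is normal, the flow is not parallelizable.

*Proof.* For a compatible invariant metric $\rho$, the sets $\{\rho(\cdot,P)<\rho(\cdot,Q)\}$ and $\{\rho(\cdot,Q)<\rho(\cdot,P)\}$ would be disjoint invariant open neighborhoods of $P$ and $Q$. For a parallelizable flow, $X/\mathbb R$ is homeomorphic to the closed subset $\{0\}\times S$ of $X$, which is normal. ∎

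The next lemma supplies the model orbit and the changes of clock. A family of sets is *discrete* if each point has a neighborhood meeting at most one member.

**Lemma 2.2.** Let $G$ be noncompact. There is a compact subgroup $K$ such that $M=G/K$ has the following properties.

1. $M$ is a topological sum of second countable locally compact spaces. It is second countable if $G$ is $\sigma$-compact, and $K$ is trivial if $G$ is metrizable.
2. There are a continuous function $\nu:M\to[0,\infty)$ and equivariant homeomorphisms $s_n:M\to M$, $n\in\mathbb N$, such that the sets
$$B_n=\{m\in M:\nu(s_nm)\le n\}$$
form a discrete family.

*Proof.* Take a compact identity neighborhood $C$ and a sequence with $g_n\notin\bigcup_{j<n}g_jC$. This sequence has no cluster point. Hence the subgroup $G_1$ generated by $C$ and the $g_n$ is open, $\sigma$-compact and noncompact.

By the Kakutani–Kodaira theorem [CH, Theorem 2.B.6], $G_1$ has a compact normal subgroup $K$ such that $\Gamma=G_1/K$ is second countable. If $G$ is metrizable, take $K$ trivial. The group $\Gamma$ is noncompact.

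Let $\Theta$ be a set of representatives for $G/G_1$. Then $M=G/K$ is the topological sum of the copies $\theta\Gamma$ of $\Gamma$, $\theta\in\Theta$. If $G$ is $\sigma$-compact, $\Theta$ is countable. This proves (1).

The group $\Gamma$ acts on $M$ on the right by $G$-equivariant homeomorphisms, through $(gK)(g'K)=gg'K$ for $g'\in G_1$. Choose a continuous $\nu_0:\Gamma\to[0,\infty)$ whose sublevel sets $C_n=\{\nu_0\le n\}$ are compact, and put $\nu(\theta\gamma)=\nu_0(\gamma)$. Since $\Gamma$ is noncompact, we can choose $\gamma_n\in\Gamma$ inductively so that
$$C_n\gamma_n\ \cap\ \Big(C_n\cup\bigcup_{j<n}C_j\gamma_j\Big)=\emptyset .$$
Put $s_nm=m\gamma_n^{-1}$. Then $B_n=\bigcup_\theta\theta C_n\gamma_n$. These sets are closed and pairwise disjoint. They form a locally finite family because $\nu>n$ on $B_n$. Hence the family is discrete. ∎

The space $M$ is completely metrizable. Since $K$ is compact, $\langle C,C'\rangle$ is compact for all compact $C,C'\subset M$. For $G=\mathbb R$ or $\mathbb Z$ one may take $M=G$, $\nu(t)=|t|$ and $s_n(t)=t-4^{n+1}$.

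For distinct $a,b\in2^{\mathbb N}$, let $\Delta(a,b)$ be the length of their longest common initial segment. Fix a set $\Omega\subset2^{\mathbb N}$ of cardinality $\aleph_1$.

**Lemma 2.3.** For every $k:\Omega\to\mathbb N$ there are distinct $a,b\in\Omega$ with $k(a)=k(b)\le\Delta(a,b)$.

*Proof.* The map sending $a$ to its initial segment of length $k(a)$ has countable range, so it is not injective. ∎

## 3. Adjoining ideal orbits

Call a Hausdorff space $Y$ *admissible* if it has a partition $Y=D\sqcup I$ with the following properties.

- Every point of $I$ is isolated.
- Every $d\in D$ has a clopen neighborhood $N_d$ with $N_d\cap D=\{d\}$, and a continuous function $h_d:N_d\to\mathbb N\cup\{\infty\}\subset[0,\infty]$ with $h_d^{-1}(\infty)=\{d\}$.
- Every point of $I$ lies in only countably many $N_d$.

Put $N_i=\{i\}$ for $i\in I$.

Every neighborhood of $d$ contained in $N_d$ is clopen. Hence $Y$ is Tychonoff. Also $N_d$ is paracompact, since any open cover is refined by a partition into one neighborhood of $d$ and singletons.

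If $d$ has a countable neighborhood base $N_d=V_0\supset V_1\supset\cdots$, then $N_d$ is completely metrizable. Indeed, let $r=2^{-k}$ on $V_k\setminus V_{k+1}$ and $r(d)=0$, and give distinct points $y,y'$ the distance $\max(r(y),r(y'))$.

**Theorem 3.1.** Let $G$ be noncompact and $Y$ admissible. There is a paracompact proper $G$-space $X$ with $X/G\cong Y$, all of whose orbits are equivariantly homeomorphic to $M$. If $Y$ is first countable, $X$ is completely metrizable.

*Proof.* **Step 1: the clocks.** Fix $i\in I$. Only countably many $d\in D$ satisfy $i\in N_d$. For these $d$ choose integers
$$n(i,d)\ge h_d(i),\qquad\text{with } n(i,d)\ne n(i,d')\text{ whenever }d\neq d'. \tag{3.1}$$

As a set, let $X=Y\times M$, with action $g(y,m)=(y,gm)$ and projection $\pi:X\to Y$. Let $M_*=M\sqcup\{*\}$, where $*$ is an isolated fixed point. For $y\in Y$ define an equivariant map $\tau_y:X\to M_*$ by
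$$
\tau_y(z,m)=
\begin{cases}
m & \text{if } z=y,\\
s_{n(z,y)}\,m & \text{if } y\in D\text{ and } z\in N_y\setminus\{y\},\\
* & \text{if } z\notin N_y .
\end{cases}
$$
The map
$$(\pi,(\tau_y)_{y\in Y}):X\longrightarrow Y\times M_*^{\,Y}$$
is injective and equivariant, where $G$ acts trivially on $Y$. Give $X$ the topology that makes this map an embedding. Then $X$ is Tychonoff and the action is continuous.

**Step 2: the orbit space.** The set $X_y=\pi^{-1}(N_y)$ is clopen and invariant. The map
$$\chi_y=(\pi,\tau_y):X_y\to N_y\times M$$
is a continuous bijection. To see that it is a homeomorphism, we check that each $\tau_z\circ\chi_y^{-1}$ is continuous.

On an open set $\{i\}\times M$ with $i\in I$, this map is either constant or given by a homeomorphism of $M$. It remains to consider points $(d,m)$ with $y=d\in D$. If $z=d$, the map is the projection onto $M$. If $z\neq d$, it equals $*$ on the neighborhood $(N_d\setminus N_z)\times M$ of $(d,m)$.

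Thus $\pi$ is locally a product projection, and so is open. Its fibers are the orbits. Hence $X/G\cong Y$. We also see that $\pi^{-1}(I)=I\times M$ carries the product topology, which is completely metrizable.

**Step 3: properness.** Let $x\in X_y$. Take a compact neighborhood $C$ of $\tau_y(x)$ in $M$ and put $U=\tau_y^{-1}(C)$. We show that $U$ is small.

If $x'\notin X_y$, then $V=X\setminus X_y$ is a neighborhood of $x'$ with $\langle U,V\rangle=\emptyset$. If $x'\in X_y$, take a compact neighborhood $C'$ of $\tau_y(x')$ in $M$ and put $V=\tau_y^{-1}(C')$. Then $\langle U,V\rangle$ lies in the compact set $\langle C,C'\rangle$.

**Step 4: the ideal orbits have a discrete family of neighborhoods.** For $d\in D$ put
$$W_d=\{x\in X_d:\nu(\tau_dx)<h_d(\pi x)\},\qquad F_d=\{x\in X_d:\nu(\tau_dx)\le h_d(\pi x)\}.$$
The set $W_d$ is open and $F_d$ is closed in $X$. Since $h_d(d)=\infty$,
$$\pi^{-1}(d)\subset W_d\subset F_d .$$
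If $i\in I$ and $(i,m)\in F_d$, then $\nu(s_{n(i,d)}m)\le h_d(i)\le n(i,d)$. Therefore
$$m\in B_{n(i,d)} .$$
By (3.1) and Lemma 2.2(2), each point of the open set $\{i\}\times M$ has a neighborhood meeting at most one $F_d$.

In particular the $F_d$ are pairwise disjoint, because $X_d\cap X_{d'}\subset\pi^{-1}(I)$ for $d\ne d'$. A point of $\pi^{-1}(d)$ therefore has the neighborhood $W_d$, which meets no $F_{d'}$ with $d'\neq d$. So the family $(F_d)_{d\in D}$ is discrete in $X$.

**Step 5: paracompactness and metrizability.** By Step 4, $X$ is the union of the two closed sets
$$F=\bigcup_{d\in D}F_d,\qquad F'=X\setminus\bigcup_{d\in D}W_d .$$
The set $F'$ is a closed subspace of $I\times M$, so it is completely metrizable. The set $F$ is the topological sum of the $F_d$, and $F_d$ is homeomorphic to a closed subspace of $N_d\times M$.

We use the standard sum theorems: a Hausdorff space with a locally finite closed cover by paracompact (respectively, metrizable) subspaces is paracompact (respectively, metrizable) [En, 5.1.34 and 4.4.19].

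The space $M$ has a locally finite cover by compact sets, and the product of a paracompact space with a compact space is paracompact. Hence $N_d\times M$ is paracompact. It follows that $F$, and then $X=F\cup F'$, are paracompact.

If $Y$ is first countable, each $N_d\times M$ is completely metrizable, and hence so is $F$. Thus $X$ is metrizable. In a metric completion of $X$, both $F$ and $F'$ are $G_\delta$ sets. So is their union, and therefore $X$ is completely metrizable. ∎

**Remark 3.2.** Let $G=M=\mathbb R$ and let $I$ be dense in $Y$. Put $L_y=2+\arctan\tau_y$ on $X_y$, and $L_y=0$ elsewhere. The $L_y$, together with the functions $u\circ\pi$ for bounded continuous $u$ on $Y$, are Lyapunov functions that determine the topology of $X$. So $X$ is an invariant subspace of the compactification of the parallel flow $I\times\mathbb R$ defined by these functions, as in [AA, §2].

## 4. Choosing the orbit space

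The three spaces below are versions of classical examples of Heath [He], Bing [Bi] and Michael [Mi]. We verify the properties that we need.

**Proposition 4.1.** For every noncompact $G$ there is a completely metrizable proper $G$-space $X$ containing an inseparable pair. It has density $\aleph_1$ if $G$ is $\sigma$-compact, and the action is free if $G$ is metrizable.

*Proof.* Let $D=\Omega^+\sqcup\Omega^-$ consist of two copies of $\Omega$, with points $a^+$ and $a^-$. Let $I=\{(a,b)\in\Omega^2:a\neq b\}$. Make the points of $I$ isolated in $Y=D\sqcup I$, and take as basic neighborhoods
$$V_k(a^+)=\{a^+\}\cup\{(a,b)\in I:\Delta(a,b)\ge k\},$$
$$V_k(b^-)=\{b^-\}\cup\{(a,b)\in I:\Delta(a,b)\ge k\}.$$
Put $N_d=V_0(d)$, and let $h_d=\Delta$ on $N_d\setminus\{d\}$.

Two different sets $N_d$ share at most one point. It follows that each $N_d$ is closed and that $Y$ is Hausdorff. Each point of $I$ lies in two of the $N_d$. So $Y$ is admissible and first countable.

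The sets $\Omega^+$ and $\Omega^-$ are closed and disjoint. Given open sets $O^\pm\supset\Omega^\pm$, choose $k(a)$ so that $V_{k(a)}(a^\pm)\subset O^\pm$ for both signs. For $a,b$ as in Lemma 2.3, the point $(a,b)$ lies in $O^+\cap O^-$. Hence $Y$ is not normal.

Let $X$ be given by Theorem 3.1. It has $\aleph_1$ orbits, of which $\aleph_1$ are open. The last two assertions now follow from Lemma 2.2(1). ∎

Together with Lemma 2.1, this already disproves both conjectures for every noncompact $G$.

### Proof of Theorem C

Suppose $Y=X/G$ with $X$ metrizable. Then $X$ has a $\sigma$-locally finite, hence point-countable, base. Each orbit is $\sigma$-compact, hence separable, so it meets only countably many members of this base. Their images under the open orbit map form a point-countable base of $Y$.

Conversely, let $\mathcal B$ be a point-countable base of $Y$, and let $D$ be the set of non-isolated points. For $d\in D$, the set $D\setminus\{d\}$ is closed. By regularity choose $N_d\in\mathcal B$ containing $d$ whose closure misses $D\setminus\{d\}$. A boundary point of $N_d$ would be a non-isolated point other than $d$, so $N_d$ is clopen.

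The $N_d$ are distinct members of $\mathcal B$, so each point lies in only countably many of them. The space $Y$ is first countable. Choose a neighborhood base $N_d=V_0\supset V_1\supset\cdots$ at $d$ and put $h_d(y)=\sup\{k:y\in V_k\}$. Then $Y$ is admissible, and Theorem 3.1 applies. ∎

### Proof of Theorem D

We use two observations about an admissible space $Y=D\sqcup I$.

(i) *If $S$ and $D\setminus S$ have disjoint open neighborhoods for every $S\subset D$, then $Y$ is normal.* Given disjoint closed sets $P,Q$, take disjoint open sets $U\supset P\cap D$ and $V\supset D\setminus P$. Then $(U\setminus Q)\cup P$ and $(V\setminus P)\cup Q$ are disjoint and open.

(ii) *If the points of $D$ have no pairwise disjoint neighborhoods, then $Y$ is not paracompact.* Indeed, $D$ is closed and discrete, and paracompact spaces are collectionwise normal.

By Theorem 3.1, it suffices to find an admissible space satisfying the hypotheses of (i) and (ii), and a first countable one when an uncountable Q-set exists.

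*The example in ZFC.* Let $D$ be uncountable. Let $\Phi$ be the set of functions $f:\mathcal P(D)\to\{0,1\}$ such that $f(\{d\})=1$ for only finitely many $d$. Let $I=\Phi\times\mathbb N$ consist of isolated points. For finite $\mathcal F\subset\mathcal P(D)$ and $k\in\mathbb N$, take the basic neighborhood
$$V(d;\mathcal F,k)=\{d\}\cup\{(f,j)\in I: j\ge k,\ f(S)=1_S(d)\text{ for all }S\in\mathcal F\}.$$

If $d\in S$ and $d'\notin S$, then $V(d;\{S\},0)$ and $V(d';\{S\},0)$ are disjoint. This gives the hypothesis of (i). It also shows that $N_d=V(d;\{\{d\}\},0)$ is clopen. Each point of $I$ is closed and lies in finitely many $N_d$. With $h_d(f,j)=j$, the space is therefore admissible.

Suppose that neighborhoods $V(d;\mathcal F_d,k_d)$ are given. The cylinders
$$\{f\in\{0,1\}^{\mathcal P(D)}: f(S)=1_S(d)\text{ for all }S\in\mathcal F_d\}$$
have positive measure for the fair product measure. There are uncountably many indices $d$, so the cylinders of some $d\ne d'$ meet. Change a common element to be zero outside $\mathcal F_d\cup\mathcal F_{d'}$. The resulting $f$ lies in $\Phi$, and $(f,j)$ lies in both neighborhoods for large $j$. This gives the hypothesis of (ii).

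*The first countable example.* Take $\Omega$ to be a Q-set. Let $D=\Omega$, and let $I$ be the set of two-element subsets of $\Omega$, taken as isolated points. Use the basic neighborhoods
$$V_k(a)=\{a\}\cup\{\{a,b\}\in I:\Delta(a,b)\ge k\}.$$
As in Proposition 4.1, this space is admissible and first countable. Lemma 2.3 gives the hypothesis of (ii).

For (i), write $S=\bigcup_nS_n$ and $\Omega\setminus S=\bigcup_nS'_n$ as increasing unions of closed subsets of $\Omega\subset 2^{\mathbb N}$. For $a\in S$, choose $n(a)$ with $a\in S_{n(a)}$. Then choose $k(a)$ with $\Delta(a,b)<k(a)$ for all $b\in S'_{n(a)}$. Make the symmetric choices for points outside $S$.

Let $a\in S$ and $b\notin S$. If $n(a)\ge n(b)$, then $\Delta(a,b)<k(a)$. Otherwise $\Delta(a,b)<k(b)$. In both cases $V_{k(a)}(a)\cap V_{k(b)}(b)=\emptyset$, as required. ∎

## 5. Proof of Theorem A

Let $X$ be given by Proposition 4.1, with a complete compatible metric $\rho\le1$. Let $\lambda$ be Lebesgue measure on $[0,1]$. Let $L(X)$ be the space of measurable maps $f:[0,1]\to X$ with separable range, modulo equality almost everywhere. The metric
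$$\hat\rho(f,f')=\int_0^1\rho(f(t),f'(t))\,dt$$
induces the topology of convergence in measure.

We use a theorem of Niemiec [Ni], which extends the separable case of Bessaga and Pełczyński [BP]: *if $X$ is completely metrizable and has more than one point, then $L(X)$ is homeomorphic to an infinite-dimensional Hilbert space.*

Let $G$ act on $L(X)$ by $(gf)(t)=g\,f(t)$. Borel probability measures on Polish spaces are tight. So for each $f$ and each $\varepsilon>0$ there is a compact $C\subset X$ with $\lambda(f^{-1}C)>1-\varepsilon$.

**The action is continuous.** Fix $g_0$, $f$ and $\varepsilon$, and take such a set $C$. By compactness of $C$ there are a neighborhood $O$ of $g_0$ and a number $\delta>0$ such that
$$\rho(gx',g_0x)<\varepsilon\qquad\text{whenever } g\in O,\ x\in C,\ \rho(x,x')<\delta .$$
If $\hat\rho(f,f')<\varepsilon\delta$, then $\rho(f(t),f'(t))<\delta$ outside a set of measure less than $\varepsilon$. Hence $\hat\rho(gf',g_0f)<3\varepsilon$ for all $g\in O$.

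**The action is proper.** For open $U\subset X$ put
$$U^\sharp=\{f:\lambda(f^{-1}U)>\tfrac12\}.$$
This set is open. Indeed, for $f\in U^\sharp$ there is $\delta>0$ such that $\rho(f(t),X\setminus U)\ge\delta$ on a set of measure greater than $\frac12+\delta$. The open ball of radius $\delta^2$ about $f$ then lies in $U^\sharp$.

Two subsets of $[0,1]$ of measure greater than $\frac12$ must meet. Therefore
$$\langle U^\sharp,V^\sharp\rangle\subset\langle U,V\rangle. \tag{5.1}$$

Given $f$, choose a compact $C$ with $\lambda(f^{-1}C)>\frac12$. Finite unions of small sets are small, so $C$ has a small open neighborhood $U$. Then $f\in U^\sharp$.

Now let $f'$ be arbitrary, and choose a compact $C'$ with $\lambda(f'^{-1}C')>\frac12$. Since $U$ is small and $C'$ is compact, $C'$ has an open neighborhood $V$ with $\langle U,V\rangle$ relatively compact. Then $f'\in V^\sharp$. By (5.1), $U^\sharp$ is small.

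**The orbit space is not normal.** The constant maps form an invariant isometric copy of $X$ in $L(X)$. This copy is closed because $X$ is complete. An inseparable pair in $X$ is therefore an inseparable pair in $L(X)$. By Lemma 2.1 there is no compatible invariant metric.

**Freeness and density.** If $gf=f$, then $g$ fixes some point $f(t)$. So the action on $L(X)$ is free whenever the action on $X$ is. Step functions with rational breakpoints and values in a dense subset of $X$ are dense in $L(X)$. If $X$ has density $\aleph_1$, then so does $L(X)$, and the Hilbert space is $\ell^2(\omega_1)$.

Finally, let $G$ be compact. The orbit map is then closed, so it preserves paracompactness. Also $\sup_g\rho(gx,gx')$ is a compatible invariant metric whenever $\rho$ is a compatible metric. This gives the last assertion of the theorem. ∎

## 6. Proof of Theorem B

We realize the same mechanism in a direct sum of weighted translation groups. The weights decide at which times each summand can become small.

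### Weights

Let $\Lambda=\{\pm4^j:j\in\mathbb N\}$. For $E\subset\Lambda$ and $s\in\mathbb R$ put
$$w_E(s)=\frac{\big(1+\operatorname{dist}(s,E\cup\{0\})\big)^2}{1+|s|}.$$
Then
$$w_E(s+t)\le(1+|t|)^3\,w_E(s), \tag{6.1}$$
$$w_E(s)=\frac1{1+|s|}\quad\text{for }s\in E. \tag{6.2}$$
Moreover, if $E\cap(-E')$ is finite, then
$$\max\big(w_E(t),\,w_{E'}(-t)\big)\ge|t|/4\quad\text{for all sufficiently large }|t|. \tag{6.3}$$

To prove (6.3), consider the closed interval with endpoints $t/2$ and $3t/2$. It does not contain $0$, and it contains at most one point of $\Lambda$. For large $|t|$ that point is not in $E\cap(-E')$. So $t$ has distance at least $|t|/2$ from $E\cup\{0\}$ or from $(-E')\cup\{0\}$. Now use $(1+|t|/2)^2\ge(1+|t|)^2/4$.

### The summands

Let $L^2_E$ be the real Hilbert space with norm $\|f\|_E=\|fw_E\|_{L^2(\mathbb R)}$. Put $(T_tf)(s)=f(s-t)$. By (6.1), $\|T_t\|\le(1+|t|)^3$. For a Schwartz function $\varphi$, Minkowski's inequality then gives
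$$\|\varphi*f\|_E\le c(\varphi)\|f\|_E,\qquad c(\varphi)=\int|\varphi(t)|(1+|t|)^3\,dt .$$

Fix real Schwartz functions $\psi$ and $v\ne0$ with $\psi*v=v$. For instance, let $\hat v$ and $\hat\psi$ be real, even, smooth and compactly supported, with $\hat\psi=1$ on the support of $\hat v$. Define
$$H_E=\{f\in L^2_E:\psi*f=f\}.$$
This is a closed, separable, translation invariant subspace containing $v$. We represent each $f\in H_E$ by the continuous function $\psi*f$.

There is a constant $C$, independent of $E$, such that
$$|f(s)|\le\frac{C\|f\|_E}{w_E(s)}\quad(f\in H_E),\qquad\quad \|T_tv\|_E\le C\,w_E(t). \tag{6.4}$$
The first bound follows by Cauchy–Schwarz from
$$w_E(s)|f(s)|\le\int|\psi(r)|(1+|r|)^3\,|f(s-r)|\,w_E(s-r)\,dr .$$
The second follows from $w_E(s+t)\le(1+|s|)^3w_E(t)$.

On $H_E$ we have $T_tf=(T_t\psi)*f$. Hence, uniformly in $E$,
$$\|T_t-\mathrm{Id}\|\le c(T_t\psi-\psi)\longrightarrow0\qquad(t\to0). \tag{6.5}$$

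### The operator

List the finite binary words $\sigma$ in order of length, and let $t_\sigma=4^j$ when $\sigma$ is the $j$-th word. Then $t_\sigma\ge|\sigma|$. Write $\sigma\prec a$ when $\sigma$ is an initial segment of $a$. For $a\in\Omega$ put
$$E(a^+)=\{t_\sigma:\sigma0\prec a\},\qquad E(a^-)=\{-t_\sigma:\sigma1\prec a\}.$$
Up to sign, this is the standard Luzin gap on the binary tree; compare [To].

For all $\alpha,\beta\in\Omega^+\sqcup\Omega^-$,
$$E(\alpha)\cap(-E(\beta))\ \text{ has at most one element.} \tag{6.6}$$
For indices of equal sign the intersection is empty. For opposite signs, the conditions $\sigma0\prec a$ and $\sigma1\prec b$ determine $\sigma$.

Let $H^\pm=\bigoplus_{a\in\Omega}H_{E(a^\pm)}$ and $H=H^+\oplus H^-$, as Hilbert direct sums. There are $\aleph_1$ nonzero separable summands, so $H$ is isometric to $\ell^2(\omega_1)$. Let $T_t$ act coordinatewise. By (6.5) this group is continuous in operator norm. Hence $T_t=e^{tA}$ for a bounded operator $A$.

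### Properness

For an index $\alpha$, a real number $s$ and $R>0$, put
$$U(\alpha,s,R)=\{u\in H:\|u\|<R,\ |u_\alpha(s)|>1/R\}.$$
By (6.4) these sets are open, and their union is $H\setminus\{0\}$.

Suppose that $u\in U(\alpha,s,R)$ and $T_tu\in U(\beta,s',R')$. By (6.4),
$$\frac1R<|(T_tu)_\alpha(s+t)|\le\frac{CR'}{w_{E(\alpha)}(s+t)},\qquad
\frac1{R'}<|u_\beta(s'-t)|\le\frac{CR}{w_{E(\beta)}(s'-t)} .$$
By (6.1) it follows that
$$w_{E(\alpha)}(t)\le CRR'(1+|s|)^3,\qquad w_{E(\beta)}(-t)\le CRR'(1+|s'|)^3 .$$
By (6.6) and (6.3), these inequalities confine $t$ to a bounded set that does not depend on $u$. So every $U(\alpha,s,R)$ is small in $H\setminus\{0\}$. The actions of $\mathbb R$ and of $\mathbb Z$ on $H\setminus\{0\}$ are therefore proper.

### An inseparable pair

The sets $H^+\setminus\{0\}$ and $H^-\setminus\{0\}$ are disjoint, invariant and closed in $H\setminus\{0\}$. Let $O^+$ and $O^-$ be open neighborhoods of them that are invariant under $T_n$ for all $n\in\mathbb Z$.

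Let $v_\alpha$ be the copy of $v$ in the summand with index $\alpha$. For each $a\in\Omega$ choose $k(a)\ge1$ such that, for both signs, the open ball of radius $C/k(a)$ about $v_{a^\pm}$ lies in $O^\pm$.

Take $a\neq b$ with $k=k(a)=k(b)\le\Delta(a,b)$, by Lemma 2.3. Let $\sigma$ be their longest common initial segment. After exchanging $a$ and $b$ if necessary, $\sigma0\prec a$ and $\sigma1\prec b$. The integer $t=t_\sigma$ satisfies
$$t\ge k,\qquad t\in E(a^+),\qquad -t\in E(b^-).$$
Put $u=v_{a^+}+T_{-t}v_{b^-}$. By (6.2) and (6.4),
$$\|u-v_{a^+}\|\le\frac C{1+t}<\frac Ck,\qquad \|T_tu-v_{b^-}\|\le\frac C{1+t}<\frac Ck .$$
So $u\in O^+$ and $T_tu\in O^-$, which gives $u\in O^+\cap O^-$.

The pair is thus inseparable for both $\mathbb Z$ and $\mathbb R$. By Lemma 2.1, neither action preserves a compatible metric, and the flow is not parallelizable.

### Removing the puncture

It remains to give a real-analytic diffeomorphism $H\setminus\{0\}\to H$. We use Bessaga's method of incomplete norms [Be].

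Write $H=\ell^2\oplus H'$, with points $x=((x_n)_{n\ge1},x')$. On the larger space $\ell^\infty\oplus H'$ define a norm and a path by
$$|x|_0^2=\sum_{n\ge1}\frac{x_n^2}{16n^4}+\|x'\|^2,\qquad p(r)=\big((e^{-nr})_{n\ge1},0\big)\quad(r\ge0).$$
The path $p$ is real-analytic as a map $(0,\infty)\to H$, while $p(0)\notin H$. Since $\sum 1/(16n^2)<1/4$,
$$|p(r)-p(r')|_0\le\tfrac12|r-r'| .$$

The map $\Psi(x)=x+p(|x|_0)$ is real-analytic from $H\setminus\{0\}$ to $H$. For $y\in H$, the contraction $r\mapsto|y-p(r)|_0$ of $[0,\infty)$ has a unique fixed point $r(y)$. It is positive because $y\neq p(0)$. Hence $\Psi$ is bijective, with
$$\Psi^{-1}(y)=y-p(r(y)).$$
Near $(y,r(y))$ the function $r-|y-p(r)|_0$ is real-analytic, and its derivative in $r$ is at least $\frac12$. By the analytic implicit function theorem, $r(y)$ is real-analytic, and so is $\Psi^{-1}$.

The required flow on $H$ is $\Psi\circ e^{tA}\circ\Psi^{-1}$. ∎

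## 7. Consequences

**Global slices.** Abels' theorem [Ab] says that if $G$ is almost connected and $X$ is proper with $X/G$ paracompact, then $X$ admits an equivariant map to $G/K$, where $K$ is a maximal compact subgroup. For noncompact $G$, the hypothesis on $X/G$ cannot be replaced by complete metrizability of $X$.

Indeed, the space in Theorem A has no continuous equivariant map to $G/K$ for any compact subgroup $K$. If $S$ were the fiber of such a map over $K$, then the orbit space would be homeomorphic to the metrizable space $S/K$ [An2, Theorems 2.2 and 3.1].

**Covering spaces.** For a countably infinite discrete group $G$, the orbit map in Theorem A is a covering map. Thus $\ell^2(\omega_1)$ is the universal cover of a Tychonoff, non-normal Hilbert manifold with fundamental group $G$.

**Isometrizability.** By [BM], an action on a second countable metrizable space preserves a compatible metric if and only if it is *uniformly topologically equicontinuous*. This means that for every open $V\ni y$ there is an open $U$ with $y\in U\subset V$ such that every $x$ has a neighborhood $W$ satisfying
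$$gW\cap U\ne\emptyset\ \Longrightarrow\ gW\subset V\qquad\text{for all } g.$$

Every proper action of a discrete group has this property. Take $U$ small with $\overline U\subset V$, and take $W$ with $\langle W,U\rangle$ finite. For each $g$ in this finite set, shrink $W$ so that $gW\subset V$ if $gx\in V$, and so that $gW\cap\overline U=\emptyset$ otherwise.

By Theorem B, the criterion of [BM] therefore fails at weight $\aleph_1$, even for a single real-analytic diffeomorphism of a Hilbert space.
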